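\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\euc}{\mathbb{E}}
\newcommand{\catzero}{\mbox{\textsc{cat}$(0)$}}
\newcommand{\catone}{\mbox{\textsc{cat}$(1)$}}
\newcommand{\catk}{\mbox{\textsc{cat}$(K)$}}

\begin{document}

\title{TOTAL CURVATURE AND CIRCUMRADIUS WITHOUT MAJORIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Alexander, Bishop and Ghrist
relating the total curvature of a curve in a \catzero\ space to its
circumradius and to its distance from a geodesic ray. Each proof adds
up an inequality for a single triangle along an inscribed polygon.
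Reshetnyak majorization is not needed, and the resulting estimates are
stronger.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims:
\begin{enumerate}
\item We reprove the main theorem of Alexander, Bishop and Ghrist
  \cite[Theorem 4]{ABG}: in a \catzero\ space, a curve whose
  \emph{total curvature} $\tau(t)$ grows slowly with arclength $t$ has
  rapidly growing \emph{circumradius} $c(t)$. A single summation gives
  \[
    t\le c(t)\bigl(1+\tau(t)\bigr),
  \]
  which contains the theorem and has the best possible constants.
\item We prove in the same manner its companion \cite[Theorem 6]{ABG}
  on \emph{asymptotic rays}, with an explicit bound on the distance
  from the curve to the ray.
\end{enumerate}
The application to pursuit games is recovered in the last section. We
use only the first properties of \catk\ spaces, which are listed in an
appendix. No result of \cite{ABG} is assumed.

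\subsection{Motivation}

The proofs of both theorems in \cite{ABG} rest on Reshetnyak's
majorization theorem \cite{Re68}. For the first, one cuts off the
sharp corners of a polygon, divides it into arcs of total curvature at
most $\pi/2$, majorizes each arc together with its chord, and applies
an arc--chord estimate for convex plane curves. For the second, one
assembles infinitely many majorizing regions into a fan, studies the
resulting plane curve by first variation, and transfers the
conclusions back. Majorization remains the tool in the later treatment
of the length estimate by Bramson, Burdzy and Kendall \cite{BBK}, and
in the recent chord comparison of Ghomi and Stavroulakis \cite{GS}.

Our point is that the curve need not be moved to the plane at all. For
the main theorem it is enough to know that angles satisfy the triangle
inequality and do not exceed their model angles.

\section{Total curvature}

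Throughout this section $X$ is a \catzero\ space, and
$\gamma:[0,\infty)\to X$ is parametrized by arclength.

\subsection{Definitions}

A \emph{polygon} is a chain of geodesic segments with vertices
$x_0,\dots,x_n$, consecutive vertices being distinct. Its sidelengths
and \emph{turning angles} are
\[
  \ell_i=d(x_{i-1},x_i)\quad(1\le i\le n),\qquad
  \theta_i=\pi-\angle x_{i-1}x_ix_{i+1}\quad(1\le i\le n-1).
\]
It is \emph{inscribed} in $\gamma|_{[s,t]}$ if $x_i=\gamma(t_i)$ for a
partition $s=t_0<\dots<t_n=t$. Since $\gamma$ is constant on no
interval, every partition has a refinement for which consecutive
vertices are distinct.

\begin{definition}
The \emph{total curvature} of an arc in $X$ is the supremum of
$\sum\theta_i$ over its inscribed polygons. We write $\tau(t)$ for the
total curvature of $\gamma|_{[0,t]}$, and
$\tau_\gamma=\lim_{t\to\infty}\tau(t)$. The \emph{circumradius
function} is $c(t)=\max_{0\le s\le t}d(\gamma(0),\gamma(s))$.
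\end{definition}

In a general \catk\ space the supremum is replaced by the upper limit
as the longest side tends to $0$. The two definitions agree in
\catzero\ spaces \cite{AB98}, and in either setting the total
curvature of a polygon is the sum of its turning angles
\cite{AB98,ML03}.

\subsection{Growth of total curvature and of circumradius}

Parts (a) and (b) below are \cite[Theorem 4]{ABG}, which extends a
Riemannian theorem of Dekster \cite{Dek80}. In Euclidean space,
inequality \eqref{eq:main} is a form of the F\'ary--Chakerian
inequality \cite{Fa50,Ch62,Ch64}; see \cite[Section 6]{Su08}. The idea
of our proof comes from there: it is a discrete version of Chakerian's
integration by parts of $\int\langle\gamma',\gamma'\rangle$. The same
triangles occur, laid side by side along a line, in the Euclidean
proof for polygons in \cite{PZ}. Length estimates by total curvature
in \catk\ spaces are also studied in \cite{ML03} and in Maneesawarng's
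thesis \cite{Ma}. We recall that the thesis includes an estimate of
Dekster's type, but have not been able to consult it, and we claim no
priority for the inequality itself.

\begin{theorem}\label{thm:main}
For every curve $\gamma$ parametrized by arclength in a \catzero\
space, and every $t>0$,
\begin{equation}\label{eq:main}
  t\le c(t)\bigl(1+\tau(t)\bigr).
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] $\gamma$ is unbounded whenever
  $\liminf_{t\to\infty}\tau(t)/t=0$;
\item[(b)] $c\in\Omega(t^{1-a})$ whenever $\tau\in O(t^a)$ with
  $0<a<1$.
\end{enumerate}
\end{theorem}

\begin{ex}
A geodesic ray gives equality in \eqref{eq:main}. A plane curve that
runs from the center of a unit circle out along a radius, and then
around the circle forever, has $c(t)=1$ and $\tau(t)=t-1+\pi/2$ for
$t>1$. So no inequality $t\le c(t)(C_1+C_2\tau(t))$ holds in general
with $C_1<1$ or $C_2<1$. The proof in \cite{ABG} gives $C_1=2\sqrt2$
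and $C_2=4\sqrt2/\pi$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inscribe a polygon $x_0,\dots,x_n$ in $\gamma|_{[0,t]}$, and put
\[
  r_i=d(x_0,x_i),\qquad
  A_i=\angle x_0x_ix_{i+1},\qquad
  B_i=\angle x_0x_ix_{i-1},
\]
with the convention $A_i=B_i=\pi/2$ if $r_i=0$.

A side of a Euclidean triangle is the sum of the signed projections of
the other two sides onto it. The angles of $\triangle x_0x_{i-1}x_i$
are at most those of its model triangle, so
\begin{equation}\label{eq:side}
  \ell_i\le r_{i-1}\cos A_{i-1}+r_i\cos B_i .
\end{equation}
(If $r_{i-1}$ or $r_i$ vanishes, this reads $\ell_i\le\ell_i$.)

At an interior vertex, the triangle inequality for angles gives
$(\pi-B_i)-A_i\le\theta_i$. As cosine is decreasing and $1$-Lipschitz
on $[0,\pi]$,
\begin{equation}\label{eq:vertex}
  \cos A_i+\cos B_i=\cos A_i-\cos(\pi-B_i)\le\theta_i .
\end{equation}

Sum \eqref{eq:side} over $i$, using $r_0=0$ and \eqref{eq:vertex}:
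\[
  \sum_{i=1}^n\ell_i\le r_n+\sum_{i=1}^{n-1}r_i\theta_i
  \le c(t)\bigl(1+\tau(t)\bigr).
\]
The supremum of the left side over inscribed polygons is $t$, which
proves \eqref{eq:main}.

If $c$ is bounded by $R$, then $\tau(t)/t\ge 1/R-1/t$, whence (a). If
$\tau(t)\le Ct^a$, then $c(t)\ge t/(1+Ct^a)$, whence (b).
\end{proof}

\subsection{Finite total curvature and geodesic rays}

Parts (a)--(c) of the next theorem are \cite[Theorem 6]{ABG}, which
extends work of Langevin and Sifre on Hadamard manifolds \cite{LS}. In
Euclidean space, \eqref{eq:ray} is obtained by integrating
$|\gamma'(s)-\gamma'(\infty)|\le\tau_\gamma-\tau(s)$. In $X$ we
estimate instead the difference quotients of the distance from a
polygon to a chord. The ray is then a limit of chords, by the usual
convexity argument (compare \cite[II.8.2]{BH99}).

\begin{theorem}\label{thm:ray}
Suppose $X$ is complete and $\tau_\gamma<\infty$. Every $p\in X$ is
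the origin of a unit-speed geodesic ray $\sigma$ such that, for all
$t\ge0$,
\begin{equation}\label{eq:ray}
  d(\gamma(t),\sigma(t))\le G(t):=
  d(p,\gamma(0))+\int_0^t\bigl(\tau_\gamma-\tau(s)\bigr)\,ds .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $d(\gamma(t),\sigma)\in o(t)$;
\item[(b)] $c\in\Omega(t)$, whether or not $X$ is complete;
\item[(c)] $d(\gamma(t),\sigma)$ is bounded if
  $\int_0^\infty(\tau_\gamma-\tau(s))\,ds<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is immediate from \eqref{eq:main}. The integrand in
\eqref{eq:ray} tends to $0$, so $G\in o(t)$, and both (a) and (c) will
follow from \eqref{eq:ray}. Note that, by concatenation of inscribed
polygons, any arc $\gamma|_{[s,T]}$ has total curvature at most
$\tau_\gamma-\tau(s)$.

Let $\sigma_T:[0,T]\to X$ be the constant-speed geodesic from $p$ to
$\gamma(T)$. We claim that
\begin{equation}\label{eq:chord}
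  d(\gamma(t),\sigma_T(t))\le G(t)\qquad(0\le t\le T).
\end{equation}
Inscribe a polygon $x_i=\gamma(t_i)$, $0\le i\le n$, in
$\gamma|_{[0,T]}$, with $t_k=t$ for some $k$. Put
\[
  s_i=\ell_1+\dots+\ell_i,\qquad
  y_i=\sigma_T(Ts_i/s_n),\qquad u_i=d(x_i,y_i),
\]
so that $u_0=d(p,\gamma(0))$ and $u_n=0$.

Fix $0<i<n$ and write $a=\ell_i$, $b=\ell_{i+1}$. Let $m$ divide the
segment $x_{i-1}x_{i+1}$ in the ratio $a:b$, as $y_i$ divides
$y_{i-1}y_{i+1}$. Give the model triangle of
$\triangle x_{i-1}x_ix_{i+1}$ the vertices $ae,0,be'$, where $e,e'$
are unit vectors. Then $m$ corresponds to $\frac{ab}{a+b}(e+e')$, and
$|e+e'|\le\pi-\angle(e,e')\le\theta_i$. Triangle comparison and
convexity of the metric therefore give
\[
  u_i\le d(x_i,m)+d(m,y_i)
  \le\frac{ab\,\theta_i}{a+b}+\frac{b\,u_{i-1}+a\,u_{i+1}}{a+b}.
\]
In terms of $v_i=(u_i-u_{i-1})/\ell_i$, this says that
$v_i\le v_{i+1}+\theta_i$. Since $v_n\le0$, we get
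\[
  v_i\le\theta_i+\dots+\theta_{n-1}\le\tau_\gamma-\tau(t_{i-1})
  \qquad(1\le i\le n),
\]
and hence
\[
  d(\gamma(t),y_k)=u_0+\sum_{i=1}^k\ell_iv_i
  \le u_0+\sum_{i=1}^k(t_i-t_{i-1})
     \bigl(\tau_\gamma-\tau(t_{i-1})\bigr).
\]
Let the mesh of the partition tend to $0$. Then $s_k\to t$ and
$s_n\to T$, so $y_k\to\sigma_T(t)$. The last sum is a Riemann sum of a
monotone function, so the right side tends to $G(t)$. This proves
\eqref{eq:chord}.

Now let $0<s\le t\le T$. Since $\sigma_t(0)=\sigma_T(0)$ and
$\sigma_t(t)=\gamma(t)$, convexity and \eqref{eq:chord} give
\[
  d(\sigma_t(s),\sigma_T(s))\le s\,G(t)/t ,
\]
which tends to $0$ as $t\to\infty$. By completeness the $\sigma_T$
converge pointwise to a map $\sigma$, and \eqref{eq:chord} becomes
\eqref{eq:ray}. Their speeds $d(p,\gamma(T))/T=d(p,\sigma_T(1))$
converge to some $\lambda\le1$, and
$d(\sigma(s),\sigma(s'))=\lambda|s-s'|$. Finally, for fixed $s$ the
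curve $t\mapsto\gamma(s+t)$ has circumradius function
$\lambda t+o(t)$, so \eqref{eq:main} yields
$1\le\lambda(1+\tau_\gamma-\tau(s))$. Letting $s\to\infty$ shows that
$\lambda=1$.
\end{proof}

\begin{remark}
Completeness is tacit in \cite[Theorem 6]{ABG}, where the ray is also
a limit of segments, and it cannot be omitted. Let $X\subset\euc^2$ be
the convex set consisting of the open upper half-plane and the origin
$p$. The geodesic $\gamma(t)=(t,1)$ diverges linearly from every ray
of $X$ through $p$.
\end{remark}

\section{Simple pursuit and escape}

Fix a step size $D>0$. An evader chooses points $E_i$ with
$d(E_i,E_{i+1})\le D$. A pursuer starts at $P_0$ and, as long as
$L_i=d(P_i,E_i)>D$, moves a distance $D$ along a geodesic from $P_i$
toward $E_i$, arriving at $P_{i+1}$. Since
$L_{i+1}\le d(P_{i+1},E_i)+D=L_i$, the separation never increases. As
in the proofs of \cite{ABG}, the evader \emph{wins} if the game
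continues forever and $L_\infty=\lim L_i>D$. The \emph{pursuit curve}
and \emph{evader curve} pass through $P_i$ and $E_i$ at time $iD$, and
are constant-speed geodesics in between. We mark their total curvature
and circumradius functions by superscripts $P$ and $E$.

The following estimate is \cite[Theorems 10 and 13]{ABG}. Its original
proof is already elementary, and we repeat that argument only to make
the application self-contained.

\begin{theorem}\label{thm:pursuit}
Let the domain be \catzero, or \catone\ with $L_0<\pi$. If the evader
wins, then $\tau^P\in O(t^{1/2})$.
\end{theorem}

\begin{proof}
A \catzero\ space remains \catone\ after any rescaling, so it is
enough to treat the second case. The sides of
$\triangle E_iP_{i+1}E_{i+1}$ at $P_{i+1}$ have lengths $a=L_{i+1}$
and $b=L_i-D$, and its perimeter is at most $2L_0<2\pi$. Let $\alpha$
be the angle corresponding to $P_{i+1}$ in its spherical model. Since
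$\angle P_iP_{i+1}E_i=\pi$, the turning angle of the pursuit curve at
$P_{i+1}$ satisfies
$\theta_{i+1}\le\angle E_iP_{i+1}E_{i+1}\le\alpha$. By the law of
cosines,
\begin{align*}
  \sin a\,\sin b\,(1-\cos\alpha)
  &=\cos(a-b)-\cos d(E_i,E_{i+1})\\
  &\le\cos(a-b)-\cos D\le L_i-L_{i+1}.
\end{align*}
Here $a,b\in[L_\infty-D,L_0]\subset(0,\pi)$, and
$1-\cos\alpha\ge2\alpha^2/\pi^2$. Thus
$\theta_{i+1}^2\le C(L_i-L_{i+1})$ with $C$ independent of $i$. By the
Cauchy--Schwarz inequality,
$\tau^P(nD)=\sum_{i=1}^{n-1}\theta_i\le\sqrt{CL_0\,n}$.
\end{proof}

Theorem \ref{thm:main} now yields the escape criterion
\cite[Corollary 11]{ABG}.

\begin{cor}
If the evader wins on a \catzero\ domain, then
$c^E\in\Omega(t^{1/2})$. In particular, the evader cannot win on a
bounded \catzero\ domain.
\end{cor}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:pursuit},
$c^P\in\Omega(t^{1/2})$. Since $d(P_i,E_i)\le L_0$ for all $i$, we
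have $c^P(t)\le c^E(t)+2L_0+D$.
\end{proof}

\appendix

\section{Background}

The following material can be found in \cite{BH99,BBI01}.

The \emph{length} of an arc is the supremum of the lengths of its
inscribed polygons. It is also their limit as the mesh of the
partition tends to $0$.

The \emph{model triangle} of a geodesic triangle is the triangle in
$\euc^2$ with the same sidelengths. A geodesic space is \catzero\ if
distances between points of any geodesic triangle are at most the
corresponding distances in its model. For \catone\ spaces the model is
taken in the unit sphere, geodesics are required only between points
at distance less than $\pi$, and only triangles of perimeter less than
$2\pi$ are compared. Every \catzero\ space is \catone.

We write $\angle xyz\in[0,\pi]$ for the Alexandrov angle at $y$
between the segments $yx$ and $yz$. Angles at a common point satisfy
the triangle inequality \cite[I.1.14]{BH99}. In a \catzero\ or
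\catone\ space, each angle of a triangle is at most the corresponding
angle of its model \cite[II.1.7]{BH99}.

The metric of a \catzero\ space is \emph{convex}: for constant-speed
geodesics $\sigma_1,\sigma_2$ defined on a common interval, the
function $d(\sigma_1(t),\sigma_2(t))$ is convex \cite[II.2.2]{BH99}.
This is used only in Theorem \ref{thm:ray}.

\end{document}
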